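\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\Cov}{{\rm Cov}}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{The Optimal Logarithmic Exponent for\\ Empirical Processes of Multiple Mixing Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the empirical process invariance principle for stationary $\R^d$-valued processes whose Lipschitz observables are exponentially multiple mixing, when the marginal distribution function has modulus of continuity $O(|\log\delta|^{-\gamma})$ with $\gamma>1/2$. A counterexample shows that this fails for $\gamma=1/2$. For systems with a spectral gap on Lipschitz functions, Dehling, Durieu and Voln\'y required $\gamma>2$, and the best later results required $\gamma>1$. We also weaken the regularity condition of Dehling, Durieu and Voln\'y under their original hypotheses, and show that those hypotheses alone allow no smaller exponent.
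\end{abstract}

\section{Introduction}

Consider a stationary sequence $(X_i)_{i\ge0}$ of random vectors in $\R^d$ with distribution function $F$. Its empirical process is
\[
U_n(t)=\frac1{\sqrt n}\sum_{i=1}^n\bigl(1_{\{X_i\le t\}}-F(t)\bigr),\qquad t\in[-\infty,\infty]^d,
\]
where vectors are compared coordinatewise. For many Markov chains and dynamical systems, decorrelation is known only for regular functions of the data. To reach the indicators in $U_n$, one must then assume that $F$ is not too concentrated. We determine how much regularity is needed, on the scale
\begin{equation}\label{mod}
\omega_F(\delta)=O\bigl(|\log\delta|^{-\gamma}\bigr)\qquad(\delta\to0).
\end{equation}
Here $\omega_f(\delta)$ is the supremum of $|f(x)-f(y)|$ over points at distance less than $\delta$.

\medskip

Donsker's theorem \cite{Don} has been extended to dependent data in many ways; see for instance Billingsley \cite{Bil}, Wu and Shao \cite{WS}, Dedecker and Prieur \cite{DP} and Dedecker \cite{Ded}. Dehling, Durieu and Voln\'y \cite{DDV} introduced a chaining argument that uses Lipschitz functions only. For $d=1$, they deduced the invariance principle from a CLT, a fourth moment bound with logarithmic exponents $\alpha,\beta$, and (\ref{mod}) with $\gamma>\max\{\alpha/2,\beta\}$. In their examples the moment bound comes from a spectral gap, and the condition reads $\gamma>2$.

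Dehling and Durieu \cite{DD} used multiple mixing of all orders to reach $\gamma>r$ in every dimension, where $r\ge1$ is a parameter of their mixing condition. They report a referee's view that this condition may well be necessary. The extensions to other mixing rates \cite{DT}, to classes of functions \cite{DDT1} and to sequential processes \cite{DDT2} do not go below $\gamma>1$. To our knowledge this is the best exponent available so far.

\medskip

We show that the true threshold is $1/2$, whatever the values of $r$ and $d$. The reason is as follows. A strip of probability $\delta$ is approximated by Lipschitz functions which decorrelate after about $N=\delta^{-1/\gamma}$ steps. The earlier moment bounds allow the process to remain in the strip during all these steps. This gives a normalized fluctuation of size $(N\delta)^{1/2}$, which is small only if $\gamma>1$. But the strip lies inside wider strips, which decorrelate sooner. By induction over these scales we prove that the number of visits in $N$ steps has $L^p$-norm $O(N\delta)$, the order of its mean. The fluctuation is therefore at most of size $N^{1/2}\delta$, which is small if $\gamma>1/2$.

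This occupation estimate, Lemma \ref{occ}, is the main new ingredient. The chaining with Lipschitz brackets is adapted from \cite{DDV,DD,DDT1}, and the largest gap induction in Lemma \ref{mom} is that of Doukhan and Louhichi \cite{DL}. For a single indicator of a Markov chain, the exponent $1/2$ is suggested by the CLT of Maxwell and Woodroofe \cite{MW}. Cuny \cite{Cun} applied their condition to empirical processes in $L^p$-norms.

\medskip

Let $(\xi_i)_{i\ge0}$ be a stationary process in a separable metric space $(E,\rho)$. In Theorems \ref{t1}, \ref{t2} and \ref{t4} we take $\xi_i=X_i$. Let $\LL$ be the space of bounded Lipschitz functions on $E$, with norm $\|f\|=\sup|f|+{\rm Lip}(f)$. We write
\[
\mu f=Ef(\xi_0),\quad \bar f=f-\mu f,\quad \|f\|_p=\|f(\xi_0)\|_p,\quad S_n(f)=\sum_{i=1}^n\bar f(\xi_i).
\]
We shall refer to the following three conditions.

\begin{enumerate}
\item {\em Central limit theorem.} For each $f\in\LL$ there is $\sigma_f\ge0$ such that
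\begin{equation}\label{clt}
n^{-1/2}S_n(f)\stackrel{\mathcal D}{\longrightarrow}N(0,\sigma_f^2).
\end{equation}

\item {\em Fourth moment bound.} There are $C,\alpha,\beta\ge0$ such that, for all $n$ and all centered $f\in\LL$, with $m_f=\max\{1,\sup|f|\}$,
\begin{equation}\label{four}
ES_n(f)^4\le Cm_f^3\Bigl(n\|f\|_1\log^\alpha(2+\|f\|)+n^2\|f\|_1^2\log^\beta(2+\|f\|)\Bigr).
\end{equation}

\item {\em Multiple mixing of order $p$.} There are $C,\ell>0$ and $\theta\in(0,1)$ such that
\begin{equation}\label{mm}
\Bigl|\Cov\Bigl(\prod_{j\le q}f(\xi_{i_j}),\prod_{q<j\le r}f(\xi_{i_j})\Bigr)\Bigr|\le C(1+\|f\|)^\ell\,\theta^{\,i_{q+1}-i_q}
\end{equation}
whenever $f\in\LL$ is centered, $|f|\le1$, $1\le q<r\le p$, $i_1\le\dots\le i_r$, and $i_{q+1}-i_q$ is a largest gap between consecutive indices.
\end{enumerate}

\begin{remark}
The first two conditions are those of \cite{DDV}. There the logarithm is $\log(1+\|f\|)$, which gives a stronger condition. By homogeneity, the two versions are equivalent if $\alpha\le3$ and $\beta\le2$.

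The multiple mixing property of \cite{DD}, on any H\"older space, implies (\ref{mm}) for every $p$. Indeed, its $L^r$-norm factor is at most $1$, and at a largest gap its polynomial factor is absorbed by increasing $\theta$.
\end{remark}

We say that {\em the invariance principle holds} if $U_n$ converges in distribution in $\ell^\infty([-\infty,\infty]^d)$, in the sense of \cite{VW}, to a centered Gaussian process $W$ with continuous paths, and $EW(s)W(t)=\lim_n EU_n(s)U_n(t)$. This implies convergence in the Skorohod topology. Our main result is the following.

\begin{theorem}\label{t1}
Let $(X_i)_{i\ge0}$ be a stationary $\R^d$-valued process which is multiple mixing of every order. If (\ref{mod}) holds for some $\gamma>1/2$, then the invariance principle holds. Moreover
\begin{multline}\label{cov}
EW(s)W(t)=\Cov(1_{\{X_0\le s\}},1_{\{X_0\le t\}})\\
+\sum_{i\ge1}\Bigl[\Cov(1_{\{X_0\le s\}},1_{\{X_i\le t\}})+\Cov(1_{\{X_0\le t\}},1_{\{X_i\le s\}})\Bigr],
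\end{multline}
and this series converges absolutely.
\end{theorem}

No CLT is assumed in Theorem \ref{t1}. The exponent cannot be improved, even in the presence of a spectral gap.

\begin{theorem}\label{t2}
There is a bounded, stationary, ergodic real process which is multiple mixing of every order and satisfies (\ref{mod}) with $\gamma=1/2$, but for which $(U_n(0))_{n\ge1}$ is not tight. It is a Lipschitz function of an $\LL$-geometrically ergodic Markov chain.
\end{theorem}

We derive Theorem \ref{t1} from a version that needs only finitely many orders and allows irregular observables.

\begin{theorem}\label{t3}
Let $p\ge4d$ be even, and let $(\xi_i)$ satisfy (\ref{clt}) and be multiple mixing of order $p$. Let $X_i=g(\xi_i)$, where $g=(g_1,\dots,g_d):E\to\R^d$ is measurable. Assume that the marginal distribution functions $F_1,\dots,F_d$ of $X_0$ are continuous and that
\[
\max_{c\le d}\omega_{F_c\circ g_c}(\delta)=O\bigl(|\log\delta|^{-\gamma}\bigr)\quad\mbox{for some }\gamma>\frac{p}{2(p-d)}.
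\]
Then the conclusions of Theorem \ref{t1} hold.
\end{theorem}

\begin{remark}
For $d=1$, the CLT and mixing of order four thus give $\gamma>2/3$, already below what \cite{DD} obtains from all orders. We do not claim that the exponent is optimal for a fixed $p$.
\end{remark}

Finally we return to the exact hypotheses of \cite{DDV}. Part (i) below contains the convergence statement of their main theorem and reaches the critical exponent up to lower order factors. Part (ii) shows that some further hypothesis, such as (\ref{mm}), is needed to go lower.

\begin{theorem}\label{t4}
Let $d=1$ and $\alpha,\beta\ge0$.
\begin{itemize}
\item[(i)] The invariance principle holds if (\ref{clt}) and (\ref{four}) hold and, for some $b>4$,
\[
\omega_F(\delta)=o\bigl(|\log\delta|^{-\alpha/2}\bigr),\qquad
\omega_F(\delta)=O\bigl(|\log\delta|^{-\beta}(\log|\log\delta|)^{-b}\bigr).
\]
\item[(ii)] If $0<\gamma<\alpha/2$ or $0<\gamma\le\beta$, there is a bounded stationary ergodic process satisfying (\ref{mod}), (\ref{clt}) and (\ref{four}) for which the invariance principle fails.
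\end{itemize}
\end{theorem}

The proofs are given in Sections \ref{s2} to \ref{s4}, and applications in Section \ref{s5}. The letter $C$ denotes constants that may change from line to line. They never depend on $n$, on the scale $k$, or on $t$.

\section{Proof of Theorems \ref{t1} and \ref{t3}}\label{s2}

\subsection{Chaining with nested Lipschitz brackets}

Put $\tau_c=F_c\circ g_c$ and $\omega=\max_c\omega_{\tau_c}$. In this subsection we assume only that the $F_c$ are continuous and that $\omega(\delta)\to0$ as $\delta\to0$. Each $\tau_c(\xi_0)$ is uniform on $[0,1]$. For $t\in[0,1]^d$ set
\[
\chi_t=\prod_{c=1}^d1_{\{\tau_c\le t_c\}},\qquad V_n(t)=n^{-1/2}S_n(\chi_t).
\]
The intervals on which $F_c$ is constant have total probability zero. So almost surely $U_n(t)=V_n(F_1(t_1),\dots,F_d(t_d))$ for all $t$, and it suffices to study $V_n$.

For $k\ge0$ let $r_k=\sup\{\delta\le1:\omega(\delta)\le2^{-k}\}$ and $L_k=\log(2+1/r_k)$. Then $\rho(x,y)<r_k$ implies $|\tau_c(x)-\tau_c(y)|\le2^{-k}$, and
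\begin{equation}\label{rk}
\omega(2r_k)>2^{-k}\quad\mbox{if }r_k\le1/2.
\end{equation}
For $v\in\R$ define
\[
\psi^c_{k,v}(x)=\Bigl(1-\frac{\rho(x,\{\tau_c\le v\})}{r_k}\Bigr)_+,
\]
the distance to the empty set being infinite. This function is nondecreasing in $v$, and
\begin{equation}\label{psi}
1_{\{\tau_c\le v\}}\le\psi^c_{k,v}\le1_{\{\tau_c\le v+2^{-k}\}}.
\end{equation}
With $[v]_k=2^{-k}\lfloor2^kv\rfloor$, put
\[
\varphi^\pm_{k,t}=\prod_{c=1}^d\psi^c_{k,\,[t_c]_k\pm2^{1-k}},\qquad \Delta_{k,t}=\varphi^+_{k,t}-\varphi^-_{k,t}.
\]
For fixed $k$, these functions depend only on the $[t_c]_k$, so there are at most $(2^k+1)^d$ of each kind. Also $\|\varphi^\pm_{k,t}\|\le1+d/r_k$. From (\ref{psi}) and $[v]_k\le[v]_{k+1}\le[v]_k+2^{-k-1}$ we get
\begin{equation}\label{nest}
0=\varphi^-_{0,t}\le\varphi^-_{k,t}\le\varphi^-_{k+1,t}\le\chi_t\le\varphi^+_{k+1,t}\le\varphi^+_{k,t}\le1,
\qquad\mu\Delta_{k,t}\le5d\,2^{-k}.
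\end{equation}

Let $\HH_k$ be the set of $h\in\LL$ such that $\|h\|\le2+2d/r_{k+1}$ and $|h|\le\Delta_{k,t}$ for some $t$. It contains $\Delta_{k,t}$ and $\varphi^-_{k+1,t}-\varphi^-_{k,t}$. It also contains $\varphi^-_{k,s}-\varphi^-_{k,t}$ when $|s-t|_\infty\le2^{-k}$, because both terms lie between $\varphi^-_{k,s\wedge t}$ and $\varphi^+_{k,s\wedge t}$. Given $p>2$, define
\[
\sigma_k(n)=n^{-1/2}\sup_{h\in\HH_k}\|S_n(h)\|_p,\qquad K=K(n,\varepsilon)=\min\{k\ge0:\sqrt n\,2^{-k}\le\varepsilon\}.
\]

\begin{proposition}\label{chain}
Assume (\ref{clt}). Suppose there is a summable sequence $(b_k)$ such that, for all $m\ge0$ and $\varepsilon>0$,
\begin{equation}\label{crit}
\limsup_{n\to\infty}\sum_{k=m}^{K}2^{dk/p}\sigma_k(n)\le\sum_{k\ge m}b_k.
\end{equation}
Then the invariance principle holds.
\end{proposition}

{\em Proof.}
Let $V_n^{(m)}(t)=n^{-1/2}S_n(\varphi^-_{m,t})$. Since $0\le\chi_t-\varphi^-_{K,t}\le\Delta_{K,t}$, we have
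\[
|S_n(\chi_t-\varphi^-_{K,t})|\le|S_n(\Delta_{K,t})|+5d\,\varepsilon\sqrt n.
\]
Hence, once $K\ge m$,
\[
\sup_t|V_n(t)-V_n^{(m)}(t)|\le\sum_{k=m}^{K-1}\max_t\frac{|S_n(\varphi^-_{k+1,t}-\varphi^-_{k,t})|}{\sqrt n}+\max_t\frac{|S_n(\Delta_{K,t})|}{\sqrt n}+5d\,\varepsilon.
\]
The maximum at level $k$ involves at most $C2^{dk}$ functions of $\HH_k$, so its $L^p$-norm is at most $C2^{dk/p}\sigma_k(n)$. Letting $n\to\infty$ and then $\varepsilon\to0$ gives
\begin{equation}\label{appr}
\limsup_n\Bigl\|\sup_t|V_n(t)-V_n^{(m)}(t)|\Bigr\|_p\le C\sum_{k\ge m}b_k.
\end{equation}
In the same way, the maximum of $|V_n^{(m)}(s)-V_n^{(m)}(t)|$ over $|s-t|_\infty\le2^{-m}$ has $L^p$-norm at most $C2^{dm/p}\sigma_m(n)$. Together with (\ref{crit}) and (\ref{appr}), this shows that $V_n$ is asymptotically uniformly equicontinuous in probability.

By (\ref{clt}) and the Cram\'er--Wold device, each vector $(V_n^{(m)}(t^1),\dots,V_n^{(m)}(t^j))$ converges to a centered Gaussian law. Theorem 2 of \cite{DDV} states the following for variables in a complete separable metric space. If $Y_n^{(m)}\to Y^{(m)}$ in law for each $m$, and $\lim_m\limsup_nP({\rm dist}(Y_n,Y_n^{(m)})\ge\eta)=0$ for all $\eta>0$, then $Y_n$ and $Y^{(m)}$ converge in law to a common limit. So by (\ref{appr}), the finite-dimensional laws of $V_n$ converge to centered Gaussian laws.

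Finite-dimensional convergence and asymptotic equicontinuity imply weak convergence to a process with continuous paths \cite[Section 1.5]{VW}. Finally, (\ref{appr}) with $m=0$ shows that $V_n(t)$ is bounded in $L^p$. As $p>2$, the covariances converge. \hfill$\Box$

\subsection{Moment bounds}

We now work under the assumptions of Theorem \ref{t3}. Since $p/(2(p-d))\le2/3$, we may decrease $\gamma$ and assume that $\gamma<3/4$. Thus
\begin{equation}\label{gam}
1-\gamma>\frac1p,\qquad\kappa:=1-\frac1{2\gamma}>\frac dp.
\end{equation}

\begin{lemma}\label{gap}
With a larger constant $C$, inequality (\ref{mm}) holds at every gap and for every $f\in\LL$ with $|f|\le2$, centered or not.
\end{lemma}

{\em Proof.}
First let $f$ be centered with $|f|\le1$, and let $j=i_{q+1}-i_q\ge1$; the case $j=0$ is trivial. Divide the indices into clusters by cutting at all gaps of length at least $j$. Applying (\ref{mm}) repeatedly, each time at a largest gap of a remaining piece, shows that the expectation of the whole product is within $pC(1+\|f\|)^\ell\theta^j$ of the product of the expectations over the clusters. The same is true for the indices $i_1,\dots,i_q$ and for $i_{q+1},\dots,i_r$. Their clusters together are those of the whole family, so the bound follows.

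In general write $f=\mu f+4\phi$, where $\phi$ is centered, $|\phi|\le1$ and $\|\phi\|\le\|f\|$. Expand both products and note that deleting indices cannot shorten the gap between the two groups. \hfill$\Box$

\medskip

By (\ref{rk}) we have $L_k\le C2^{k/\gamma}$. We can therefore choose $B\ge1$ such that the integers $N_k=\lceil B2^{k/\gamma}\rceil$ satisfy $(5+4d/r_{k+1})^\ell\le\theta^{-N_k/2}$. If $|f|\le2$ and $\|f\|\le4+4d/r_{k+1}$, Lemma \ref{gap} gives
\begin{equation}\label{dec}
\Bigl|\Cov\Bigl(\prod_{j\le q}f(\xi_{i_j}),\prod_{q<j\le r}f(\xi_{i_j})\Bigr)\Bigr|\le C\theta^{(i_{q+1}-i_q)/2}\quad\mbox{whenever }i_{q+1}-i_q\ge N_k.
\end{equation}
This applies to $h$ and to $\bar h$ for every $h\in\HH_k$.

\begin{lemma}\label{occ}
For all $k\ge0$,
\[
M_k:=\sup_t\Bigl\|\sum_{i=1}^{N_k}\Delta_{k,t}(\xi_i)\Bigr\|_p\le C\,2^{k(1/\gamma-1)}.
\]
\end{lemma}

{\em Proof.}
Let $s\ge1$ be an integer, to be chosen below, and let $A=\lceil2^{s/\gamma}\rceil$. Then $N_{k+s}\le AN_k$. Fix $t$ and put
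\[
Y_b=\sum_{i=(b-1)N_k+1}^{bN_k}\Delta_{k,t}(\xi_i).
\]
By (\ref{nest}) we have $0\le\Delta_{k+s,t}\le\Delta_{k,t}$, and so
\[
0\le\sum_{i=1}^{N_{k+s}}\Delta_{k+s,t}(\xi_i)\le Y_1+\dots+Y_A.
\]

Let $I$ be the set of odd, or the set of even, integers in $[1,A]$, and let $Y_b^*$ be independent copies of $Y_1$. Expand $(\sum_{b\in I}Y_b)^p$ into at most $(AN_k)^p$ products of values of $\Delta_{k,t}$. Different blocks of $I$ are more than $N_k$ apart. By at most $p-1$ applications of (\ref{dec}), the expectation of each product factorizes over the blocks with an error at most $C\theta^{N_k/2}$. Therefore
\[
E\Bigl(\sum_{b\in I}Y_b\Bigr)^p\le E\Bigl(\sum_{b\in I}Y_b^*\Bigr)^p+C(AN_k)^p\theta^{N_k/2}\le E\Bigl(\sum_{b\in I}Y_b^*\Bigr)^p+CA^p.
\]
Rosenthal's inequality for independent nonnegative variables \cite{Ros} gives
\[
\Bigl\|\sum_{b\in I}Y_b^*\Bigr\|_p\le R_p\bigl(A\,EY_1+A^{1/p}\|Y_1\|_p\bigr),
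\]
where $R_p$ depends only on $p$. Here $EY_1\le5dN_k2^{-k}$ and $\|Y_1\|_p\le M_k$. Adding the two parities, we obtain
\[
M_{k+s}\le2R_pA^{1/p}M_k+CA\,2^{k(1/\gamma-1)}.
\]
As $A^{1/p}\le2\cdot2^{s/(\gamma p)}$, the numbers $x_k=2^{-k(1/\gamma-1)}M_k$ satisfy
\[
x_{k+s}\le4R_p\,2^{-s(1-\gamma-1/p)/\gamma}\,x_k+CA.
\]
By (\ref{gam}) we can fix $s$ so that the coefficient of $x_k$ is at most $1/2$. Since $x_0,\dots,x_{s-1}$ are finite, the sequence $(x_k)$ is bounded. \hfill$\Box$

\begin{lemma}\label{mom}
If $h\in\HH_k$, $n\ge N_k$ and $a_1,\dots,a_n\in[-1,1]$, then
\[
\Bigl\|\sum_{i=1}^na_i\bar h(\xi_i)\Bigr\|_p\le C\sqrt n\,2^{-\kappa k}.
\]
\end{lemma}

{\em Proof.}
Split the sum into $J=\lceil n/N_k\rceil$ consecutive block sums $Z_1,\dots,Z_J$ of length $N_k$, completing the last one with zero weights. These are centered. Since $|\bar h|\le\Delta_{k,t}+\mu\Delta_{k,t}$ for some $t$, Lemma \ref{occ} gives $\|Z_b\|_p\le\Lambda:=C2^{k(1/\gamma-1)}$, and we may assume $\Lambda\ge1$.

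Let $r\le p$, $b_1\le\dots\le b_r$ and $j=b_{q+1}-b_q$. We claim that
\begin{equation}\label{blk}
|\Cov(Z_{b_1}\cdots Z_{b_q},\,Z_{b_{q+1}}\cdots Z_{b_r})|\le C\Lambda^r\theta^{j/4}.
\end{equation}
For $j\le1$ this follows from H\"older's inequality. For $j\ge2$, expanding the blocks and using (\ref{dec}) bounds the left side by $CN_k^r\theta^{(j-1)N_k/2}\le C\theta^{(j-1)/4}$. This proves the claim.

Put $\Sigma_r=\sum_{b_1\le\dots\le b_r}|EZ_{b_1}\cdots Z_{b_r}|$, so that $\Sigma_1=0$. At most $J(j+1)^{r-1}$ of these tuples have largest gap $j$. Cutting each tuple at a largest gap and applying (\ref{blk}) gives, for $2\le r\le p$,
\[
\Sigma_r\le\sum_{q=1}^{r-1}\Sigma_q\Sigma_{r-q}+C\Lambda^rJ\sum_{j\ge0}(j+1)^{r-1}\theta^{j/4}.
\]
By induction, $\Sigma_r\le C\Lambda^rJ^{r/2}$. As $p$ is even,
\[
\Bigl\|\sum_bZ_b\Bigr\|_p\le(p!\,\Sigma_p)^{1/p}\le C\Lambda\sqrt{n/N_k}\le C\sqrt n\,2^{-\kappa k}.
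\]
\hfill$\Box$

\subsection{End of the proofs}

{\em Proof of Theorem \ref{t3}.}
For fixed $\varepsilon$ we have $N_K=O(n^{1/(2\gamma)})=o(n)$. So for large $n$, Lemma \ref{mom} gives $\sigma_k(n)\le C2^{-\kappa k}$ for all $k\le K$. By (\ref{gam}), Proposition \ref{chain} applies with $b_k=C2^{-(\kappa-d/p)k}$, and the invariance principle holds.

It remains to prove (\ref{cov}). By polarization, it suffices to show that
\[
\sum_{i\ge1}|\Cov(f(\xi_0),f(\xi_i))|<\infty\qquad\mbox{for }f=\chi_s\pm\chi_t.
\]
Given $n\ge N_0$, choose $k$ with $N_k\le n<N_{k+1}$. Put $\varphi=\varphi^-_{k,s}\pm\varphi^-_{k,t}$ and $\zeta=f-\varphi$. Then $|\zeta|\le\Delta_{k,s}+\Delta_{k,t}$, so
\[
\|\zeta\|_{p/(p-1)}\le Cn^{-\gamma(1-1/p)}.
\]
For weights $|a_i|\le1$, telescoping and Lemma \ref{mom} give $\|\sum_{i\le n}a_i\bar\varphi(\xi_i)\|_p\le C\sqrt n$. Since $n\le CN_k$, Lemma \ref{occ} gives $\|\sum_{i\le n}a_i\bar\zeta(\xi_i)\|_p\le Cn^{1-\gamma}$. The bound $C\sqrt n$ therefore holds for $f$ as well.

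For $n<i\le2n$, stationarity lets us write $\Cov(f(\xi_0),f(\xi_i))$ as
\[
\Cov(\varphi(\xi_0),\varphi(\xi_i))+\Cov(\zeta(\xi_0),f(\xi_i))+\Cov(\varphi(\xi_{2n-i}),\zeta(\xi_{2n})).
\]
The first term is at most $C\theta^{i/2}$ in absolute value, by (\ref{dec}). For each of the other two, we take the signs of the covariances as weights, sum over $i$, and apply H\"older's inequality. This yields
\[
\sum_{n<i\le2n}|\Cov(f(\xi_0),f(\xi_i))|\le C\theta^{n/2}+Cn^{1/2-\gamma(1-1/p)}.
\]
Since $\gamma(1-1/p)\ge\gamma(1-d/p)>1/2$, the right side is summable over $n=2^j$. \hfill$\Box$

\medskip

{\em Proof of Theorem \ref{t1}.}
Take $E=\R^d$ and $g$ the identity. Then $\omega_{F_c\circ g_c}\le\omega_F$, and $\gamma>p/(2(p-d))$ for large even $p$. It remains to check (\ref{clt}), which we do by the classical method of cumulants (compare \cite{BG}).

Let $f\in\LL$ with $|f|\le1$, and let $i_1\le\dots\le i_r$ have largest gap $j$. The joint cumulant of $f(X_{i_1}),\dots,f(X_{i_r})$ is a polynomial in the mixed moments of subfamilies. It would vanish if the variables on the two sides of the gap were independent. By Lemma \ref{gap}, making them independent changes each of these moments by $O(\theta^j)$, where $\theta$ may depend on $r$. So the joint cumulant is $O(\theta^j)$, and the $r$-th cumulant of $S_n(f)$ is $O(n)$. The cumulants of $n^{-1/2}S_n(f)$ of order $r\ge3$ thus tend to zero. Its variance converges because the covariances are summable. This proves (\ref{clt}). \hfill$\Box$

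\section{Proof of Theorem \ref{t2}}\label{s3}

Take three independent i.i.d.\ sequences indexed by $\Z$: fair signs $\eta_i$, variables $v_i$ uniform on $[1,2]$, and integers $J_i\ge1$ with
\[
P(J_i=j)=\pi_j=(\sqrt2-1)\,2^{-j/2}.
\]
Define
\[
B_{i,j}={\rm sign}(\eta_{i-1}+\dots+\eta_{i-2^j+1}),\qquad w_i=v_i\exp(-2^{J_i}),\qquad X_i=w_iB_{i,J_i}.
\]
The sum has an odd number of terms, so $B_{i,j}$ is a fair sign. The process $(X_i)$ is bounded, stationary and ergodic.

\medskip

{\em The Markov chain.}
Let $G\subset\R^2$ be the compact support of $(w_0,\eta_0)$. Give $G^\N$ the metric $\rho(x,y)=\sum_{j\ge0}2^{-j}|x_j-y_j|$. The sequence $Y_i=((w_{i-j},\eta_{i-j}))_{j\ge0}$ is a Markov chain on $G^\N$. Two copies driven by the same innovations halve their distance at each step, so the chain satisfies (\ref{geo}) below.

The variable $X_i$ is a function of $Y_i$, which we extend by $0$ at $w_i=0$. Changing $\eta_{i-j}$ changes it by at most $4e^{-j}$. Two values $w,w'$ of $w_i$ that correspond to different values of $J_i$ satisfy $w+w'\le4|w-w'|$. Hence this function is Lipschitz. By Section \ref{s5}, $(X_i)$ is multiple mixing of every order.

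\medskip

{\em The modulus of continuity.}
Given $J_0=j$, the density of $X_0$ is at most $\exp(2^j)$. Therefore
\[
\omega_F(\delta)\le\sum_j\pi_j\min\{1,\delta\exp(2^j)\}\le\sqrt\delta+P\bigl(2^{J_0}>\tfrac12|\log\delta|\bigr)=O\bigl(|\log\delta|^{-1/2}\bigr).
\]

{\em Failure of tightness.}
Let $n=2^N$ and $T_n=\sum_{i=1}^nB_{i,J_i}$, so that $U_n(0)=-T_n/(2\sqrt n)$. The signs $B_{i,j}$ and $B_{i',j}$ are independent when $|i-i'|\ge2^j$. Thus
\[
E\Bigl(\sum_{i=1}^n1_{\{J_i=j\}}B_{i,j}\Bigr)^2\le n\pi_j+2n2^j\pi_j^2\le Cn.
\]
The number of $i\le n$ with $J_i>N$ is binomial with mean $\sqrt n$, so its $L^2$-norm is at most $2\sqrt n$. Summing over $j\le N$, we get $\|T_n\|_2\le CN\sqrt n$.

Now let $Z=\sum_{|k|\le n}\eta_k$. We always have $EB_{i,j}Z\ge0$, since $B_{i,j}$ is nondecreasing in each $\eta_k$. For $1\le i\le n$ and $j\le N$,
\[
EB_{i,j}Z=E|\eta_1+\dots+\eta_{2^j-1}|\ge c\,2^{j/2}
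\]
with an absolute constant $c>0$. Hence $ET_nZ\ge c(\sqrt2-1)nN$. On the other hand, H\"older's inequality gives, for any $x>0$,
\[
ET_nZ\le xN\sqrt n\,\|Z\|_2+\|T_n\|_2\,\|Z\|_4\,P(|T_n|>xN\sqrt n)^{1/4},
\]
and $\|Z\|_2\le\|Z\|_4\le C\sqrt n$. For a small fixed $x$, it follows that $P(|U_n(0)|>xN/2)$ stays bounded away from zero as $N\to\infty$. \hfill$\Box$

\section{Proof of Theorem \ref{t4}}\label{s4}

\subsection{The sufficient condition}

We use Proposition \ref{chain} with $d=1$, $p=4$ and $\omega=\omega_F$. For $h\in\HH_k$ we have $|\bar h|\le2$ and $\|\bar h\|_1\le10\cdot2^{-k}$. So (\ref{four}) gives
\[
2^{k/4}\sigma_k(n)\le C\bigl(n^{-1}L_{k+1}^\alpha\bigr)^{1/4}+C\bigl(2^{-k}L_{k+1}^\beta\bigr)^{1/4}.
\]
Here $r_k\to0$. By (\ref{rk}), the first assumption on $\omega_F$ yields $L_k^\alpha=o(4^k)$. The first terms therefore add up, over $k\le K$, to $o(2^{K/2})n^{-1/4}=o(1)$.

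The second assumption yields $2^{-k}L_k^\beta\le C(\log L_k)^{-b}$ for large $k$. Either $L_k^\beta\le2^{k/2}$, or $\beta>0$ and $\log L_k\ge k(\log2)/(2\beta)$. In both cases $2^{-k}L_k^\beta\le Ck^{-b}$. Thus (\ref{crit}) holds with $b_k=C(k+1)^{-b/4}$, which is summable. \hfill$\Box$

\subsection{The counterexample}

Put $\delta_k=\exp(-c\,2^{k/\gamma})$, with $c$ so large that $\delta_{k+1}\le\delta_k/4$. Let $\nu$ be the law of $\sum_{k\ge1}\epsilon_k\delta_k$, where the $\epsilon_k$ are independent fair digits in $\{0,1\}$. Fixing the first $k$ digits defines a {\em cell of order $k$}. Such a cell has mass $2^{-k}$ and diameter at most $2\delta_{k+1}$, and its distance from the other cells of order $k$ is at least $\delta_k/2$. So the distribution function of $\nu$ satisfies (\ref{mod}).

For a cell $I$, let $h_I$ be $1$ and $-1$ on its two subcells and $0$ elsewhere. These Haar functions are centered and orthogonal in $L^2(\nu)$. For $k\ge1$ set
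\[
q_k=\frac1{k(k+1)},\qquad n_k=(2^k/q_k)^2,\qquad\lambda_k=1-\frac1{n_k}.
\]
Let $(H_{k,i})_{i\in\Z}$, $k\ge1$, be independent stationary Markov chains, the $k$-th taking values in $\{\pm h_I:I\mbox{ of order }k\}$. At each step it stays put with probability $\lambda_k$, and is otherwise resampled uniformly. Given all these chains, let the $X_i$ be independent, with densities
\[
1+\sum_{k\ge1}q_kH_{k,i}\in[0,2]
\]
with respect to $\nu$. By symmetry, $X_i$ has law $\nu$. The Markov chain $(X_i,(H_{k,i})_k)_{i}$ is stationary and reversible. It is ergodic, being a factor of an i.i.d.\ sequence.

Let $f\in\LL$ be centered, and put $D_{k,i}=2^k\int fH_{k,i}\,d\nu$ and $D_k=D_{k,0}$. These variables are symmetric, and the conditional mean of $f(X_i)$ is $\sum_kn_k^{-1/2}D_{k,i}$. With $z_k=\min\{1,\|f\|\delta_{k+1}\}$ we have
\begin{equation}\label{D}
|D_k|\le\min\{m_fz_k,\,2^k\|f\|_1\},\qquad E|D_k|\le\|f\|_1,\qquad\sum_kED_k^2\le m_f\|f\|_1.
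\end{equation}
The last bound follows from Bessel's inequality.

\medskip

{\em The central limit theorem.}
For $i\ge1$,
\[
\Cov(f(X_0),f(X_i))=\sum_kn_k^{-1}\lambda_k^i\,ED_k^2,
\]
which is summable in $i$ by (\ref{D}). The theorem of Kipnis and Varadhan \cite{KV} gives the CLT for a square integrable function of a stationary ergodic reversible chain whenever the normalized variances of the partial sums have a finite limit. So (\ref{clt}) holds.

\medskip

{\em The fourth moment bound.}
Let $R_k=n_k^{-1/2}\sum_{i=1}^nD_{k,i}$. Conditioning on the resampling times and using symmetry, we find for $i_1\le\dots\le i_4$ that
\[
0\le E\prod_{j=1}^4D_{k,i_j}\le\lambda_k^{i_4-i_1}ED_k^4+\lambda_k^{i_2-i_1+i_4-i_3}(ED_k^2)^2.
\]
Hence $ER_k^4\le24\,n\min\{n,n_k\}ED_k^4+24\,n^2(ED_k^2)^2$, and similarly $ER_k^2\le2nED_k^2$. The $R_k$ are independent and centered. Given the chains, $S_n(f)-\sum_kR_k$ is a sum of independent centered variables, each with conditional variance at most $2m_f\|f\|_1$ and bounded by $2m_f$. Together with (\ref{D}), these facts give
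\[
ES_n(f)^4\le Cm_f^3\bigl(n\|f\|_1+n^2\|f\|_1^2\bigr)+Cn\sum_k\min\{n,n_k\}ED_k^4.
\]
Splitting the next sum at the first $k$ with $\delta_k\le(2+\|f\|)^{-2}$ shows that, for every $a>0$,
\[
\sum_k2^{ak}z_k\le C\log^{a\gamma}(2+\|f\|).
\]
If $\gamma<\alpha/2$, use this with $a=\alpha/\gamma$, together with $n_k\le C2^{ak}$ and $ED_k^4\le m_f^3\|f\|_1z_k$. If $\gamma\le\beta$, use it with $a=1$, together with $\min\{n,n_k\}\le n$ and $ED_k^4\le m_f^2\|f\|_1^2\,2^kz_k$. In both cases we obtain (\ref{four}).

\medskip

{\em Failure of the invariance principle.}
Take $n=n_k$. With probability $\lambda_k^{n-1}\ge1/e$, the $k$-th chain is not resampled between times $1$ and $n$. Condition on the chains and suppose that this event occurs. By orthogonality,
\[
n^{-1/2}\sum_{i=1}^nH_{k,1}(X_i)
\]
has conditional mean $\sqrt n\,q_k2^{-k}=1$, and its conditional variance is at most $2^{1-k}$. This variable is a difference of two increments of $U_n$ over intervals of length at most $2\delta_{k+1}$. So with probability at least $1/e-o(1)$, one such increment exceeds $1/4$ in absolute value. This rules out convergence to a continuous process. \hfill$\Box$

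\section{Examples}\label{s5}

A stationary Markov chain $(\xi_i)$ with transition operator $Q$ is {\em $\LL$-geometrically ergodic} if, for some $\theta<1$,
\begin{equation}\label{geo}
\|Q^kf-\mu f\|\le C\theta^k\|f\|\qquad(f\in\LL,\ k\ge0).
\end{equation}
Such a chain is multiple mixing of every order, a known fact \cite{DD,DDT2} with a short proof. The $Q^k$ are uniformly bounded on the algebra $\LL$. So the conditional expectation of the second product in (\ref{mm}), given the past up to time $i_{q+1}$, is a function of $\xi_{i_{q+1}}$ with norm at most $C\|f\|^{r-q}$. Applying (\ref{geo}) to this function gives (\ref{mm}). Multiple mixing also passes to Lipschitz images of the chain. Theorems \ref{t1} and \ref{t2} therefore give the following.

\begin{corollary}
The invariance principle holds for every $\R^d$-valued Lipschitz function of an $\LL$-geometrically ergodic Markov chain whose distribution function satisfies (\ref{mod}) with $\gamma>1/2$. This statement is false for $\gamma=1/2$.
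\end{corollary}

\subsection*{Linear processes and Bernoulli shifts}

Let $X_i=\Phi((\eta_{i+j})_{j\in\Z})$, where the $\eta_j$ are i.i.d. Suppose that for each $m$ there is a function $X_0^{(m)}$ of $\eta_{-m},\dots,\eta_m$ such that
\[
E\min\{1,|X_0-X_0^{(m)}|\}\le C\theta^m.
\]
Given a gap $j\ge1$ in (\ref{mm}), replace each $X_i$ by the corresponding shift of $X_0^{(m)}$, with $m=\lfloor(j-1)/2\rfloor$. The two products become independent, and the covariance changes by at most $C\|f\|\theta^m$. So Theorem \ref{t1} applies when $\gamma>1/2$.

This covers one- and two-sided linear processes with exponentially decaying coefficients and integrable innovations. In \cite{DDV}, the innovations are bounded and $\gamma>2$. For a concrete case, take fair digits $\eta_j\in\{0,1\}$ and
\[
X_i=\sum_{k\ge0}3^{-3^k}\eta_{i-3^k}.
\]
Then $\omega_F(\delta)$ is of exact order $|\log\delta|^{-\gamma}$ with $\gamma=\log2/\log3\approx0.63$. Theorem \ref{t1} applies, while the theorems of \cite{DDV} and \cite{DD} do not.

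\subsection*{Expanding maps}

Let $T$ be a measure preserving map whose transfer operator satisfies (\ref{geo}), such as Gou\"ezel's example \cite{Gou}. A finite orbit read backwards is a Markov chain with this operator, and (\ref{mm}) is invariant under time reversal. Thus $\xi_i=T^i\xi_0$ is multiple mixing of every order, and it satisfies (\ref{clt}) by the cumulant argument of Section \ref{s2}. Theorem \ref{t3} applies to every observable $g$ with continuous marginal laws such that the functions $F_c\circ g_c$ have modulus $O(|\log\delta|^{-\gamma})$ for some $\gamma>1/2$.

\subsection*{Torus automorphisms}

Ergodic automorphisms of a torus, hyperbolic or not, are multiple mixing of every order \cite{DD}. Since $\omega_{F_c\circ g_c}(\delta)\le\omega_{F_c}(2\omega_{g_c}(\delta))$, Theorem \ref{t3} yields the following.

\begin{corollary}
Let $T$ be an ergodic automorphism of a torus, equipped with Haar measure. Let $g$ be an $\R^d$-valued function on the torus with modulus of continuity $O(|\log\delta|^{-a})$, and suppose that the distribution functions of its coordinates are H\"older continuous of order $b$. If $ab>1/2$, then the invariance principle holds for $(g\circ T^i)_{i\ge0}$.
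\end{corollary}

In this setting, Dedecker, Merlev\`ede and P\`ene \cite{DMP} require $a$ to exceed a threshold that is always larger than $1/b$ and equals $10/3$ when $d=b=1$. Their theorem also covers the sequential empirical process, which we have not considered.

\end{document}
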